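\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\e}{e}

\title[Limit cycles from infinity with $n$ separation lines]{Bifurcation of $4n$ limit cycles from infinity\\ in planar piecewise linear systems\\ with $n$ separation lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic orbit at infinity of planar piecewise linear systems whose zones are separated by $n$ parallel lines. For $n=1$, Freire, Ponce, Torregrosa and Torres found weak-foci of orders $1,2,3$ at infinity, each producing as many limit cycles as its order. We prove that, for every $n$, this happens for all the orders $1,\dots,4n-1$. For $n\ge2$ we obtain weak-foci of order $8n-9$, and we show that $4n$ limit cycles bifurcate from the infinity of the harmonic oscillator with a dead zone. This is one limit cycle for each essential parameter of the family. For $n=1$ we determine the exact cyclicity of every center at infinity.
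\end{abstract}

\maketitle

\section{Introduction and main results}\label{se:1}

Piecewise linear systems can be integrated in each zone, and yet counting their limit cycles is difficult. For two zones separated by a straight line, a uniform bound for the crossing limit cycles was first obtained in \cite{CFN}, and the sharp bound, three, appears in the recent preprint of Xu and Yu \cite{XY}. With more zones much less is known, even about local bifurcations. The bifurcation from infinity is a natural one to study, because large orbits visit all the zones and so feel all the parameters.

\medskip

A single limit cycle bifurcating from infinity was obtained in \cite{LP} for continuous systems and in \cite{GLN} for discontinuous ones. Our starting point is the work of Freire, Ponce, Torregrosa and Torres \cite{FPTT} on two zones. They classified the centers at infinity, proved that the weak-foci there have order $1$, $2$ or $3$, and produced that many limit cycles. Five limit cycles from infinity were found in \cite{BBT} for a separation line with a corner. For $n$ parallel lines, the closest works deal with the subclass $\dot x=F(x)-y$, $\dot y=x$. The stability of its infinity is decided in \cite{CLZZ}, except in the degenerate cases that interest us here. Chen, Jin, Li and Lu \cite{CJLL} construct $4n-2$ limit cycles in this subclass at a succession of scales, $n+1$ of them being created in a last step at large amplitude. Here we extend the bifurcation theorem of \cite{FPTT} to general systems with $n$ parallel lines, and we obtain $4n$ limit cycles, all born at infinity.

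\medskip

Fix $x_1<\dots<x_n$. The lines $x=x_j$ divide the plane into two half-planes and $n-1$ strips, numbered $0,\dots,n$ from left to right. We consider
\begin{equation}\label{eq:general}
\dot{\mathbf x}=A_j\mathbf x+\mathbf b_j\quad\text{in the $j$-th zone},\qquad \mathbf x=(x,y)^T,
\end{equation}
without assuming continuity. Let $\M_n$ be the class of systems \eqref{eq:general} with a \emph{monodromic infinity}: the $(1,2)$ entries of the $A_j$ are non-zero and have the same sign, and $A_0,A_n$ have non-real eigenvalues. Large orbits then turn around the origin and cross every line.

The return map is analytic in $u=1/y$ and fixes $u=0$. Infinity is a \emph{center} if this map is the identity, and a \emph{weak-focus of order} $k\ge1$ if it is $u+cu^{k+1}+\cdots$ with $c\neq0$. The \emph{cyclicity} of infinity is the largest $k$ for which there are systems in $\M_n$, arbitrarily close to the given one, with $k$ limit cycles outside an arbitrarily large disc. Note that the systems of cyclicity at least $k$ form a closed subset of $\M_n$.

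\begin{theorem}\label{thm:foci}
The following statements hold.
\begin{enumerate}[(a)]
\item For every $n\ge1$ and every $k=1,\dots,4n-1$, some system in $\M_n$ has at infinity a weak-focus of order $k$ and cyclicity exactly $k$.
\item For every $n\ge2$, some system in $\M_n$ has at infinity a weak-focus of order $8n-9$.
\item Some system in $\M_2$ has at infinity a weak-focus of order $9$ and cyclicity exactly $8$.
\end{enumerate}
\end{theorem}

The case $n=1$ of (a) is due to \cite{FPTT}, and there the number $4n-1$ is optimal. Our main result shows that it is optimal for no other $n$.

\begin{theorem}\label{thm:main}
Let $n\ge2$. The infinity of the oscillator with a dead zone
\begin{equation}\label{eq:dead}
\dot x=-y,\qquad \dot y=\min(x-x_1,0)+\max(x-x_n,0)
\end{equation}
has cyclicity at least $4n$ in $\M_n$. The $4n$ limit cycles can be taken hyperbolic.
\end{theorem}

Up to a change of scale, the return map depends on only $4n$ parameters. In particular, no more than $4n$ of its Taylor coefficients can be unfolded transversally, see Proposition~\ref{prop:rank}. This is not an upper bound for the cyclicity, and we do not know whether $4n$ is the maximum for any $n\ge2$.

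For $n=1$ we can give the complete answer. As in \cite{FPTT}, take $x_1=0$ and write the system in the left and right zones as
\begin{equation}\label{eq:two}
\dot x=2\gamma_\Lambda(x-x_\Lambda)-(y-y_\Lambda),\qquad \dot y=(1+\gamma_\Lambda^2)(x-x_\Lambda),\qquad \Lambda\in\{L,R\}.
\end{equation}

\begin{theorem}\label{thm:one}
If system \eqref{eq:two} has a center at infinity, then its cyclicity is exactly $3$ when $x_L=x_R$, and exactly $2$ otherwise.
\end{theorem}

Lower bounds $1$, $2$ or $3$, depending on the center, were given in \cite[Section 6]{FPTT}. The upper bound $3$ also follows from \cite{XY}, so the new part is the exact value $2$.

\medskip

The proofs of Theorems~\ref{thm:foci} and \ref{thm:main} combine two constructions. The half-planes and one strip control the first coefficients of the return map. The remaining strips contribute the moments of a sawtooth function. Cancellation of moments is also used in \cite{CJLL}, with one moment for each line. We cancel four moments for each strip, up to an additive constant, by finding a Gaussian quadrature rule whose weight function depends on the rule itself.

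Section~\ref{se:2} describes the return map near infinity, and Sections~\ref{se:3} and \ref{se:4} contain the two constructions. Statements (a) and (b) of Theorem~\ref{thm:foci} are proved in Section~\ref{se:5}, and Theorems~\ref{thm:main} and \ref{thm:one} in Section~\ref{se:6}. The example of Section~\ref{se:7} proves Theorem~\ref{thm:foci}(c).

\section{The canonical form and the return map near infinity}\label{se:2}

We use the usual Li\'enard reduction, see \cite{FPT}. Changing the sign of $y$ if necessary and rescaling time in each zone, we make all the $(1,2)$ entries equal to $-1$. Next we add to $y$ a continuous piecewise linear function of $x$, whose slope in each zone is the $(2,2)$ entry of the matrix. The system becomes
\begin{equation}\label{eq:lienard}
\dot x=F(x)-y,\qquad \dot y=g(x),
\end{equation}
with $F$ and $g$ affine in each zone. Rescaling $x$ and time in a zone preserves this form, so we assume that all the strips have width $2$. These changes depend continuously on the system and preserve the cyclicity. If $T$ and $D$ are the slopes of $F$ and $g$ in the left or right half-plane, we denote $T/\sqrt{4D-T^2}$ by $\gamma_L$ or $\gamma_R$, respectively.

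Let $\mathcal G$ be the group, under composition, of real convergent series
\[
f(y)=y+\sum_{k\ge1}f_k\,y^{1-k}
\]
at $y=\infty$, and let $S_\beta(y)=y+\beta$. The equation $dy/dx=g(x)/(F(x)-y)$ is regular at $1/y=0$. Hence its transition map $Z$ from $x=x_1$ to $x=x_n$ belongs to $\mathcal G$. The same series describes the upper and the lower passage of a large orbit.

Define $K_{p,q}\in\mathcal G$ by
\begin{equation}\label{eq:K}
\frac{K_{p,q}'(y)}{K_{p,q}(y)}=\frac{y-p}{y^2-py+q},\qquad\text{so that}\qquad K_{p,q}(y)=y+\frac{q}{2y}+\frac{pq}{3y^2}+\cdots .
\end{equation}
This rational function is, up to a translation, the integrand in the characterization of half-maps in \cite{CF}. A linear system \eqref{eq:lienard} with slopes $T,D$ and equilibrium $(x^*,y^*)$ has, for bounded $x$ and large $|y|$, the first integral
\begin{equation}\label{eq:H}
K_{p,q}(y-y^*),\qquad p=T(x-x^*),\quad q=D(x-x^*)^2 .
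\end{equation}
Indeed, this function is homogeneous of degree one in $(\xi,\eta)=(x-x^*,y-y^*)$, so the gradient of its logarithm is $(D\xi,\eta-T\xi)/(\eta^2-p\eta+q)$.

Let $H_L$ be the first integral \eqref{eq:H} of the left half-plane restricted to $x=x_1$, and let $H_R$ be that of the right half-plane restricted to $x=x_n$. We put
\[
W=H_R\circ Z\circ H_L^{-1},\qquad W(v)=\sum_{k\ge0}w_kv^{1-k},\quad w_0=1 .
\]

\begin{proposition}\label{prop:delta}
The large periodic orbits of \eqref{eq:lienard} correspond to the small positive zeros of
\begin{equation}\label{eq:delta}
\Delta(u)=\sum_{k\ge0}\Delta_ku^k,\qquad \Delta_k=\left((-1)^k\e^{\pi(\gamma_L+\gamma_R)-k\pi\gamma_L}-1\right)w_k .
\end{equation}
This function is analytic in $u$ and in the parameters. Infinity is a weak-focus of order $k$ if and only if $\Delta$ has a zero of order $k$ at $u=0$.
\end{proposition}

\begin{proof}
On the vertical line through the focus, \eqref{eq:H} equals $y-y^*$. Thus the half turns in the left and right half-planes multiply $H_L$ by $-\e^{\pi\gamma_L}$ and $H_R$ by $-\e^{\pi\gamma_R}$. Consider the orbit entering the left half-plane with $H_L=v\gg0$. It had left the line $x=x_n$ with $H_R=W(v)$, and after a full turn it leaves that line with $H_R=-\e^{\pi\gamma_R}W(-\e^{\pi\gamma_L}v)$. The second value minus the first is $v\Delta(1/v)$.
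\end{proof}

Our $\Delta_k$ plays the role of $\Delta_{k+1}$ in \cite{FPTT}. By Rouch\'e's theorem, a weak-focus of order $k$ has cyclicity at most $k$.

Translating a strip to $-1\le x\le1$, we write there $F=Px+\sigma$ and $g=-a-bx$. Its transition map, denoted by $Z[P,\sigma,a,b]$, is that of
\begin{equation}\label{eq:strip}
\frac{dy}{dx}=\frac{a+bx}{y-Px-\sigma}
\end{equation}
from $x=-1$ to $x=1$. To \emph{scale the strip by} $r\ne0$ is to replace $(P,\sigma,a,b)$ by $(rP,r\sigma,r^2a,r^2b)$; this conjugates the transition map by $y\mapsto ry$. To scale the system by $r>0$, we scale all the strips and multiply by $r$ the positions of the left and right foci relative to $(x_1,0)$ and $(x_n,0)$. This replaces $\Delta(u)$ by $\Delta(ru)$ and preserves the cyclicity.

\begin{proposition}\label{prop:rank}
At any system of $\M_n$, the differentials of those $\Delta_k$ that vanish there span a space of dimension at most $4n$.
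\end{proposition}

\begin{proof}
Normalize $D=1$ in both half-planes, and translate $y$ so that the left focus has ordinate $0$. There remain $4(n-1)+5=4n+1$ parameters. By Euler's identity, the differentials in question annihilate the generator of the scaling. If this generator is zero at the system, then all the parameters except $\gamma_L,\gamma_R$ vanish, and $d\Delta_k=0$ for $k\ge3$ by weighted homogeneity.
\end{proof}

All our limit cycles come from the next criterion. We write $f\asymp h$ when $f/h$ stays between two positive constants.

\begin{lemma}\label{lem:newton}
Consider systems with $\gamma_L+\gamma_R=0$ that converge in $\M_n$ along a sequence $\eps\to0^+$. Let $1\le k_1<\dots<k_r$, $A\ge0$ and $B>0$. Suppose that $\Delta_{k_1},\dots,\Delta_{k_r}$ alternate in sign, that
\[
|\Delta_{k_i}|\asymp\eps^{A+B(k_r-k_i)^2},
\]
and that for each other $k\ge1$ we have $\Delta_k=O(\Delta_{k_i})$ for some $k_i<k$. Then $r$ hyperbolic limit cycles bifurcate from the infinity of the limit system.
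\end{lemma}

\begin{proof}
Put $u_i=\eps^{\omega_i}$ with $\omega_i=2B(k_r-k_i)+B/2>0$. Among the integers $k$, the function $B(k_r-k)^2+k\omega_i$ has a strict minimum at $k_i$. So, at $u=u_i$, each term of \eqref{eq:delta} other than $\Delta_{k_i}u^{k_i}$ is negligible with respect to this one. The same holds for the remainder after a sufficiently high fixed order $N$, which is uniformly $O(u^{N+1})$. Hence $\Delta$ alternates in sign at $u_1<\dots<u_r$.

An arbitrarily small change of $\gamma_R$ keeps these signs and gives $\Delta(0)$ the sign opposite to that of $\Delta(u_1)$. We get $r$ sign changes in $(0,u_r)$. Finally, a vertical translation of the right focus adds a constant to $\Delta(u)/u$, so by Sard's theorem the zeros can be made simple.
\end{proof}

\section{Two half-planes and one strip}\label{se:3}

It is convenient to describe $f\in\mathcal G$ by the half-sum and the half-difference of $f(y)$ and $y$, as is done for half-maps in \cite{XY}. Thus we define $e_k=e_k(f)$ by
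\[
f(s-d(s))=s+d(s),\qquad d(s)=\sum_{k\ge1}e_ks^{1-k}.
\]
Then $f_k-2e_k$ is a polynomial in $e_1,\dots,e_{k-1}$ without constant or linear terms. Replacing $f$ by $S_\beta\circ f\circ S_\beta$ adds $\beta$ to $e_1$ and does not change the other $e_k$.

For $Z[P,0,a,b]$, substitute $y=s+\sum_{j\ge1}y_j(x)s^{-j}$ in \eqref{eq:strip}, with $y_j(1)+y_j(-1)=0$. The polynomials $y_j$ are found by successive integrations, starting with $y_1=ax+b(x^2-1)/2$, and $e_{j+1}=y_j(1)$. We obtain $e_1=0$ and
\begin{equation}\label{eq:e}
\begin{aligned}
e_2&=a,\qquad e_3=\frac{Pb}{3},\qquad e_4=\frac{P^2a}{3},\\
e_5&=\frac{P^3b}{5}+\frac{P(b^2-5a^2)}{15},\qquad e_6=\frac{P^4a}{5}-\frac{4P^2ab}{15},\\
e_7&=\frac{P^5b}{7}+\frac{4P^3(b^2-14a^2)}{105}+\frac{Pb(3b^2-7a^2)}{105},\\
e_9&\equiv\frac{P^7b}{9}-\frac{P^5b^2}{105}+\frac{46P^3b^3}{2835}+\frac{Pb^2(5b^2-9a^2)}{315}\pmod{P^3a^2}.
\end{aligned}
\end{equation}
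If $a=0$, the symmetry $(x,y)\mapsto(-x,-y)$ shows that $e_k=0$ for all even $k$. For $\sigma\ne0$ one replaces $d(s)$ by $d(s-\sigma)$, that is, $e_k$ by $\sum_{j=2}^k\binom{k-2}{j-2}\sigma^{k-j}e_j$. Each $e_k$ is a polynomial in $(P,\sigma,a,b)$, and scaling by $r$ multiplies it by $r^k$.

\medskip

The two half-planes together can imitate the inverse of a strip. Let $Z^o=Z[P,0,a,b]$ with $P^2+4b<0$, and put
\[
\gamma=\frac{P}{\sqrt{-4b-P^2}},\qquad y^*=-\frac{Pa}{b}.
\]
Let $H$ be the first integral \eqref{eq:H} of this auxiliary strip on $x=-1$; on $x=1$ it is then $H\circ(Z^o)^{-1}$. Given $\beta\in\R$ and $\varsigma=\pm1$, take $D=1$ in both half-planes, $T=\varsigma P/\sqrt{-b}$ on the left and the opposite trace on the right, and place the foci at
\begin{equation}\label{eq:foci}
\left(x_1-\varsigma\sqrt{-b}\,(a/b-1),\ y^*+\beta\right),\qquad \left(x_n+\varsigma\sqrt{-b}\,(a/b+1),\ y^*-\beta\right).
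\end{equation}
By \eqref{eq:H}, $H_L=H\circ S_{-\beta}$ and $H_R=H\circ(Z^o)^{-1}\circ S_\beta$. Therefore
\begin{equation}\label{eq:W}
W=H\circ(Z^o)^{-1}\circ S_\beta\circ Z\circ S_\beta\circ H^{-1},\qquad \gamma_L=-\gamma_R=\varsigma\gamma .
\end{equation}
In particular, \emph{the sign of $\gamma_L$ can be chosen without changing $W$.}

For germs depending on a parameter $\delta\to0$, we write $f\approx\delta z$ if $f_k=\delta(z_k+o(1))$ for every $k$. Since the group operations are polynomial in the coefficients, the following rules hold.
\begin{itemize}
\item If $f\approx\delta z$ and $\tilde f\approx\delta\tilde z$, then $f\circ\tilde f\approx\delta(z+\tilde z)$.
\item Conjugation by germs whose coefficients tend to $0$ preserves the relation $f\approx\delta z$.
\item If the coefficients of $\tilde f$ tend to $0$ and $e_k(f)-e_k(\tilde f)=\delta(z_k/2+o(1))$ for all $k$, then $\tilde f^{-1}\circ f\approx\delta z$.
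\end{itemize}

Let $J=\{1,\dots,7,9\}$. We extend each $z\in\R^J$ by $z_k=0$ for $k\notin J$.

\begin{lemma}\label{lem:block}
Let $z$ range over a compact subset of $\R^J$ on which $z_9\neq0$. For small $\eps>0$ one can choose $\beta$, $Z^o$ as above, and a strip with transition map $Z^i$, all continuous in $z$, such that
\[
(Z^o)^{-1}\circ S_\beta\circ Z^i\circ S_\beta\approx\delta z
\]
uniformly in $z$, in either of the following ways:
\begin{enumerate}[(a)]
\item with $\delta=\eps^9$ and $\gamma\ne0$;
\item with $\delta=\eps^{12}$ and $|\gamma|\asymp\eps^3$, provided that $z_6<0$ on the compact set.
\end{enumerate}
As $\eps\to0$, the number $\beta$, the parameters of $Z^i$ and the coefficients of $H$ tend uniformly to $0$, and the foci \eqref{eq:foci} tend to $(x_1,0)$ and $(x_n,0)$.
\end{lemma}

\begin{proof}
Take $\beta=\delta z_1/2$. We will choose two strips, with differences $E_k=e_k(Z^i)-e_k(Z^o)$, and then scale both by some $r$ with $|r|\asymp\eps$. It is enough to achieve
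\begin{equation}\label{eq:goal}
2r^kE_k=\delta(z_k+o(1))\quad\text{for all }k\ge2 .
\end{equation}
Before scaling, the parameters will be bounded and the parameter $b$ of $Z^o$ will stay away from $0$. This gives the last assertion.

\smallskip

(a) Consider $Z^o=Z[P^o,0,a^o,b^o]$ and $Z^i=Z[P^i,\sigma,a^i,b^i]$ near the point
\begin{equation}\label{eq:base}
\begin{gathered}
a^o=a^i=\sigma=0,\qquad (P^o,b^o)=(P_-,b_-),\qquad (P^i,b^i)=(P_+,b_+),\\
P_\pm=\frac{-3\pm\sqrt{33}}{6},\qquad b_\pm=\frac{3\pm\sqrt{33}}{2}.
\end{gathered}
\end{equation}
Note that $P_-^2+4b_-<0$. We claim that at this point
\begin{equation}\label{eq:claim}
E_2=\dots=E_8=0,\qquad E_9\neq0,\qquad dE_2,\dots,dE_7\text{ are independent}.
\end{equation}

For a strip with $a=\sigma=0$ put $B=Pb$ and $C=3P^2+b$. Then $3P^3-CP+B=0$, and \eqref{eq:e} gives
\[
e_3=\frac B3,\qquad e_5=\frac{BC}{15},\qquad e_7=\frac{B(3C^2-4CP^2-10BP)}{105}.
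\]
Both strips in \eqref{eq:base} have $(B,C)=(2,5)$, for which the cubic has the simple roots $1,P_-,P_+$. So $(B,C)$ are local coordinates for each strip, $E_3=E_5=0$, and $dE_3,dE_5$ are independent. Now give both strips the same $C$ and $B=C-3$. Then $1$ is still a root, so $P^i+P^o=-1$, and
\[
E_3=E_5=0,\qquad E_7=\frac{B(P^i-P^o)(30-6C)}{105}.
\]
As $E_7$ has a simple zero at $C=5$, the map $(E_3,E_5,E_7)$ has rank three with respect to $(P^o,b^o,P^i,b^i)$.

The even $E_k$ vanish identically for $a^o=a^i=\sigma=0$. At \eqref{eq:base} both strips satisfy $P^2=(5-b)/3$ and $b^2=3b+6$. Hence the derivatives of $(E_2,E_4,E_6)$ with respect to $a^o$, $a^i$ and $\sigma$ are
\[
-\Big(1,\frac{5-b_-}{3},\frac{11-3b_-}{9}\Big),\qquad \Big(1,\frac{5-b_+}{3},\frac{11-3b_+}{9}\Big),\qquad \Big(0,\frac43,\frac83\Big),
\]
which are independent. The same relations reduce $35P^6-3P^4b+5b^3$ to $40b/3$ plus a constant, so $E_9$ takes the value $E_9^*=16\sqrt{33}/189$. This proves \eqref{eq:claim}.

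Define $r$ by $2r^9E_9^*=\eps^9z_9$. Using an analytic local right inverse of $(E_2,\dots,E_7)$, prescribe $E_k=\delta z_k/(2r^k)=O(\eps^2)$ for $2\le k\le7$. Then $E_8=O(\eps^2)$ and $E_9\to E_9^*$, so \eqref{eq:goal} holds.

\smallskip

(b) Consider $Z^o=Z[\lambda,0,1,b]$ and $Z^i=Z[\lambda P,\lambda\sigma,1+\lambda^2a,c]$, with $\lambda$ small. Each $E_k$ has the parity of $k$ as a function of $\lambda$. It vanishes at $\lambda=0$, where both maps are $\sqrt{y^2+4}$. So $E_k=\lambda\widehat E_k$ for odd $k$ and $E_k=\lambda^2\widehat E_k$ for even $k$, with $\widehat E_k$ polynomial. At $\lambda=0$, \eqref{eq:e} gives
\begin{align*}
\widehat E_2&=a, & \widehat E_3&=\sigma+\frac{Pc-b}{3},\\
\widehat E_4&=\frac{P^2-1+2\sigma Pc}{3}+\sigma^2, & \widehat E_5&=\frac{P(c^2-5)-(b^2-5)}{15},\\
\widehat E_6&=\frac{4\left(b-P^2c+\sigma P(c^2-5)\right)}{15}, & \widehat E_7&=\frac{Pc(3c^2-7)-b(3b^2-7)}{105},
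\end{align*}
and $\widehat E_9=\left(Pc^2(5c^2-9)-b^2(5b^2-9)\right)/315$. At $(a,\sigma,P,b,c)=(0,0,-1,-\sqrt5,\sqrt5)$, the functions $\widehat E_2,\widehat E_3,\widehat E_4,\widehat E_5,\widehat E_7$ vanish, while $\widehat E_6$ and $\widehat E_9$ take the values
\[
\widehat E_6^*=-8\sqrt5/15,\qquad \widehat E_9^*=-32/63 .
\]
The differentials of the five vanishing functions are non-zero multiples of
\[
da,\quad 3\,d\sigma+\sqrt5\,dP-db-dc,\quad dP+\sqrt5\,d\sigma,\quad db-dc,\quad 4\sqrt5\,dP-19(db+dc),
\]
which are independent. By the Implicit Function Theorem, these five functions can be given any small values when $\lambda$ is small.

Since $z_6<0$ and $z_9\ne0$, there are unique $r_0>0$ and $\lambda_0\neq0$ with
\[
2\lambda_0^2r_0^6\widehat E_6^*=z_6,\qquad 2\lambda_0r_0^9\widehat E_9^*=z_9 .
\]
Take $r=r_0\eps$ and $\lambda=\lambda_0\eps^3$, and prescribe $2r^kE_k=\eps^{12}z_k$ for $k=2,3,4,5,7$. The required values of $\widehat E_k$ are $O(\eps^2)$. Then \eqref{eq:goal} holds for $k=6$ and $k=9$ too, and for the remaining $k$ we have $r^kE_k=O(\eps^{14})$. Finally, $\gamma=\lambda/\sqrt{-4b-\lambda^2}$.
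\end{proof}

\section{A quadrature problem for the remaining strips}\label{se:4}

Let $m\ge1$. We consider probability measures $\alpha$ with atoms $t_1<\dots<t_{2m}=1$ and masses $c_1,\dots,c_{2m}>0$. Let $U(I)$ be the uniform probability measure on an interval $I$, and put
\[
I_j=[t_j,t_{j+m}],\qquad \bar\alpha=\sum_{j=1}^m(c_j+c_{j+m})\,U(I_j),\qquad \psi(t)=(\alpha-\bar\alpha)\big((-\infty,t]\big).
\]
Then $\psi=\psi_1+\dots+\psi_m$, where $\psi_j$ vanishes outside $I_j$ and decreases linearly from $c_j$ to $-c_{j+m}$ on $I_j$. Given $\theta\in\R$, define
\[
M_k=\int(t-\theta)^k\psi(t)\,dt\quad(k\ge0),\qquad M_{-1}=0 .
\]

These moments are realized by $m$ consecutive strips. In the $j$-th one, let $F$ map the strip increasingly onto $I_j-\theta$, and let $g=-\delta F'\,\psi_j(F+\theta)$. The transition map across the $m$ strips is
\begin{equation}\label{eq:theta}
\Theta(y)=y+\delta\int\frac{\psi(t)\,dt}{y-(t-\theta)}+O(\delta^2),\qquad\text{so}\qquad \Theta_k=\delta M_{k-2}+O(\delta^2),
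\end{equation}
uniformly for $(\alpha,\theta)$ in compact sets.

We need two families of measures. Each is an open convex set $\Omega$ in the coordinates $(t_i,c_i)$, and we call its dimension $d$.

\smallskip

\emph{Case I.} Here $t_1=-1$ and $d=4m-3$. On $\Omega\times(-1,1)\ni(\alpha,\theta)$ we define
\[
\Phi=(M_6,\,M_8,M_9,M_{10},\dots,M_{4m+4}).
\]

\emph{Case II.} Here $-t_2<t_1<0$, $d=4m-2$ and $\theta=0$. For a fixed odd $\kappa\ge1$ we define on $\Omega$
\[
\Phi=(M_\kappa,M_{\kappa+2},\dots,M_{\kappa+8m-6}).
\]

In both cases $\Phi$ has $4m-2$ components and $4m-2$ variables.

\begin{lemma}\label{lem:signs}
In Case I, let $\theta\in[-1,1]$ and suppose that $M_8=\dots=M_{4m+4}=0$. Then $M_{4m+5}<0$ and $(M_6,M_7)\ne(0,0)$. If moreover $\theta=\pm1$, then $\theta M_6<0$.

In Case II, suppose that $\Phi=0$. Then $M_{\kappa+8m-4}<0$. If $\kappa=9$, then also $M_7<0$, $M_4>0$ and $M_6>0$.
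\end{lemma}

\begin{proof}
In Case I, $\psi$ is strictly decreasing between consecutive atoms, positive near $-1$ and negative near $1$. So it has at most $4m-3$ sign changes. Since $(t-\theta)^8\psi$ is orthogonal to the polynomials of degree at most $4m-4$, there are exactly $4m-3$, at points $\tau_1,\dots,\tau_{4m-3}$, and $\psi\prod(t-\tau_i)\le0$. Integrating this product against $(t-\theta)^8$ and $(t-\theta)^6$ gives the first two assertions. For $\theta=\pm1$ put $\xi=|t-\theta|$, $\xi_i=|\tau_i-\theta|$ and
\[
R=\Big(1+\xi\sum_i\xi_i^{-1}\Big)\prod_i(1-\xi/\xi_i).
\]
This polynomial in $\xi$ has degree $4m-2$ and no linear term. Hence $M_6=\int\xi^6R\,\psi\,dt$, which has the sign of $\psi$ near $\theta$.

In Case II, for odd $k$ we have $M_k=\int_0^1t^k\chi\,dt$, where $\chi(t)=\psi(t)-\psi(-t)$ is, almost everywhere, the distribution function of the image of $\alpha-\bar\alpha$ under $t\mapsto|t|$. It is strictly decreasing between the points $|t_i|$, and negative on $(0,|t_1|)$ and near $1$. So it has at most $4m-2$ sign changes. As $\Phi=0$, it has exactly that many, at points $\tau_0=|t_1|<\tau_1<\dots<\tau_{4m-3}$ with $\tau_1<t_2$. Thus $\chi\prod(t^2-\tau_i^2)\le0$. Integrating against $t^\kappa$ gives $M_{\kappa+8m-4}<0$, and for $\kappa=9$ integrating against $t^7$ gives $M_7<0$.

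Let now $\kappa=9$ and $k\in\{4,6\}$. The function $\psi$ equals $\chi$ on $(\tau_0,1)$ and decreases on $(t_1,t_2)$, so it is positive on $(t_1,\tau_1)$. Let $Q$ be the polynomial of degree at most $4m-4$ interpolating $f(s)=s^{(k-9)/2}$ at $\tau_1^2,\dots,\tau_{4m-3}^2$. The derivatives of $f$ alternate in sign. Hence $f-Q$ has the sign of $\prod_{i\ge1}(\tau_i^2-s)$ for $s>0$, and Newton's formula shows that $Q>0$ on $[0,\tau_1^2]$. Therefore $R(t)=t^k-t^9Q(t^2)$ has the sign of $\psi$ almost everywhere on $(t_1,1)$, and $M_k=\int R\,\psi\,dt>0$.
\end{proof}

\begin{proposition}\label{prop:degree}
In both cases, the zero set of $\Phi$ is compact and the Brouwer degree of $\Phi$ at $0$ is $\pm1$.
\end{proposition}

\begin{proof}
In Case I put $s=t$, $L=[-1,1]$ and $\varrho_0(s)=(s-\theta)^8$, with $\theta\in[-1,1]$. In Case II put $s=t^2$, $L=[0,1]$ and $\varrho_0(s)=s^{(\kappa-1)/2}$. Functions of $s$ are also regarded as functions of $t$, and $s_1<\dots<s_{2m}$ are the values of $s$ at the atoms. For $h\in[0,1]$ let
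\[
\varrho=(1-h)\varrho_0+h,\qquad \nu=(1-h)\bar\alpha+h\,U(L),
\]
where $\nu$ is a measure in the variable $t$. Let $\varphi_l(s)$ be a primitive of $\varrho(s)(s-\theta)^l$, and define
\[
\Psi_h=\Big(\int\varphi_l\,d(\nu-\alpha)\Big)_{l=0,\dots,d-1}.
\]
Integration by parts gives $\Psi_0=(M_8,\dots,M_{4m+4})$ in Case I and $\Psi_0=2\Phi$ in Case II. The equation $\Psi_h=0$ means that
\begin{equation}\label{eq:quad}
\int\varphi\,d\alpha=\int\varphi\,d\nu\qquad\text{whenever }\ \varphi'(s)=\varrho(s)Q(s),\quad \deg Q<d .
\end{equation}
We show first that the solutions $\alpha$ lie in a compact subset of $\Omega$ independent of $h$ and $\theta$.

\smallskip

\emph{Step 1: test polynomials.} This is a classical construction of Markov and Krein, see \cite{KS}. Fix $i$. Let $X$ be the set of the $s_j$ with $j\neq i$, together with $0$ if we are in Case II and $i<2m$. Let $X$ have $p$ points, of which $q$ are interior to $L$. In every case $p+q\le d$. By linear algebra there is $\varphi\ne0$, with $\varphi'=\varrho Q$ and $\deg Q\le p+q-1$, such that $\varphi$ vanishes on $X$ and $Q$ vanishes at those $q$ interior points. Now $Q$ also changes sign between any two consecutive points of $X$. This accounts for all its zeros, which are therefore simple. So $\varphi$ does not change sign on $L$ and vanishes there only on $X$. Normalizing $\varphi(s_i)=1$, we get from \eqref{eq:quad}
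\begin{equation}\label{eq:ci}
\varphi\ge0\ \text{ on }L,\qquad c_i=\int\varphi\,d\nu .
\end{equation}

\emph{Step 2: a priori bounds.} The degree of $\varphi$ in $t$ is bounded in terms of $m$ and $\kappa$. By equivalence of norms, there is $C_0>0$ such that a polynomial of that degree which is non-negative on an interval has a mean of at least $C_0$ times its maximum there. By affine invariance, $C_0$ does not depend on the interval. So \eqref{eq:ci} shows that $c_i\ge C_0\eta$ whenever $t_i\in I$ and $\nu\ge\eta\,U(I)$.

We claim that $\nu\ge\eta_0U(L)$ for a constant $\eta_0>0$. This is clear for $h\ge1/2$. For $h<1/2$, choose $j$ with $c_j+c_{j+m}\ge1/m$. Then $\nu\ge U(I_j)/(2m)$, so $c_j,\dots,c_{j+m}\ge C_0/(2m)$. Every $I_l$ has an endpoint among $t_j,\dots,t_{j+m}$, whence
\[
\nu\ge\frac{C_0}{4m}\sum_{l=1}^mU(I_l).
\]
The $I_l$ cover $L$ and have length at most $2$, which proves the claim.

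Now \eqref{eq:ci} gives $1\ge c_i\ge C_0\eta_0\max_L\varphi\ge C_0\eta_0$. So the masses are bounded below, and $\varphi$, hence also $\varphi'$, is uniformly bounded on $L$. Since $\varphi(s_i)=1$ and $\varphi=0$ on $X$, the distance from $s_i$ to $X$ is bounded below. This is the required compactness.

\smallskip

\emph{Step 3: the degree.} For $h=1$, \eqref{eq:quad} asks that $\alpha$ be a quadrature rule for a fixed measure, exact for the polynomials of degree at most $d$ in $s$. The Gauss--Lobatto rule in Case I and the Gauss--Radau rule in Case II are solutions in $\Omega$, see \cite[Section 1.4]{Ga}. Moreover, $\Psi_1$ is injective in $\alpha$. Indeed, if two measures have the same image, the difference of their distribution functions in $s$ is a step function with at most $d-1$ sign changes. It is orthogonal to the polynomials of degree less than $d$, so it vanishes.

A continuous injective map of a domain in $\R^d$ into $\R^d$ has degree $\pm1$ at each of its values. By homotopy invariance, this settles Case II. In Case I, by Lemma~\ref{lem:signs}, the linear homotopy from $\Phi=(M_6,\Psi_0)$ to $(-\theta,\Psi_0)$ has no zeros with $\theta=\pm1$. We follow it by $(-\theta,\Psi_h)$ and arrive again at an injective map with a zero.
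\end{proof}

\section{Weak-foci and their unfoldings}\label{se:5}

We now join the two constructions. Let $n\ge2$ and $m=n-2$. We use the first $m$ strips for $\Theta$, the last strip for $Z^i$, and the half-planes for $Z^o$ and $\beta$. Thus $Z=Z^i\circ\Theta$, and \eqref{eq:W} becomes
\[
W=H\circ\left[(Z^o)^{-1}\circ S_\beta\circ Z^i\circ S_\beta\right]\circ\left[S_{-\beta}\circ\Theta\circ S_\beta\right]\circ H^{-1}.
\]
By Lemma~\ref{lem:block} and \eqref{eq:theta},
\begin{equation}\label{eq:sum}
w_k=\delta\left(z_k+M_{k-2}+o(1)\right)\qquad\text{for every }k\ge1,
\end{equation}
where all the moments are taken to be $0$ if $m=0$.

\begin{proposition}\label{prop:control}
Let $n\ge2$. In each of the two situations below there is $\eta>0$ with the following property. For every small $\eps>0$ there is a compact family of systems in $\M_n$, with $\gamma_L=-\gamma_R$ of prescribed sign, in which $(w_k/\delta)_{k\in\C}$ takes every value of maximum norm less than $\eta$. On these families, $w_k=O(\delta)$ uniformly, for each $k\ge1$.
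\begin{enumerate}[(a)]
\item Here $\delta=\eps^9$ and $\gamma_L\ne0$. If $n=2$, then $\C=\{1,\dots,7\}$. If $n\ge3$, then $\C=\{1,\dots,4n-2\}$ and $w_{4n-1}<0$.
\item Here $\delta=\eps^{12}$ and $|\gamma_L|\asymp\eps^3$. The coefficients $w_\ell$ and $w_N$ have fixed signs and $|w_\ell|\asymp|w_N|\asymp\delta$, where
\[
\begin{array}{llll}
\C=\{1,2,3,4,5,7\}, & \ell=6, & N=9, & \text{if }n=2,\\
\C=\{1,\dots,7\}\cup\{9,11,\dots,N-2\}, & \ell=8, & N=8n-9, & \text{if }n\ge3 .
\end{array}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\ge3$. For (a) use Lemma~\ref{lem:block}(a) and Case I. For (b) use Lemma~\ref{lem:block}(b) and Case II with $\kappa=9$. In both situations $J\subset\C$, and the components of $\Phi$ are exactly the $M_{k-2}$ with $k\in\C\setminus J$.

By Lemma~\ref{lem:signs}, the zero set of $\Phi$ has a relatively compact open neighborhood $V$ such that on $\overline V$
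\[
M_7\neq0,\ M_{4m+5}<0\ \text{ in (a)},\qquad M_4,M_6>0,\ M_7,M_{8m+5}<0\ \text{ in (b)}.
\]
Put $z_k=\xi_k-M_{k-2}$ for $k\in J$, where $\xi$ lies in a small closed ball $\mathcal B\subset\R^J$ centered at $0$. Then $z_9\ne0$, and $z_6<0$ in (b), so Lemma~\ref{lem:block} applies. By \eqref{eq:sum}, the continuous maps $(w_k/\delta)_{k\in\C}$ converge uniformly on $\mathcal B\times\overline V$ to $(\xi,\Phi)$. This map has no zeros on the boundary, and its degree is $\pm1$ by Proposition~\ref{prop:degree}. Hence, for all small $\eps$, the images contain a fixed neighborhood of $0$. The assertions on $w_{4n-1}$, $w_\ell$ and $w_N$ follow from \eqref{eq:sum}. The sign of $\gamma_L$ is fixed by the choice of $\varsigma$.

For $n=2$ the argument is the same, without $\Phi$. We take $z_k=\xi_k$ for $k\in\C$, and $z_k=-1$ for $k\in J\setminus\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foci}(a)]
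For $n=1$ see \cite[Theorem 4]{FPTT}. For $n\ge2$, fix a small $\eps$ in Proposition~\ref{prop:control}(a) and take $\gamma_L>0$. For each $j\ge1$, the factor multiplying $w_j$ in \eqref{eq:delta} is then negative and bounded away from $0$ on our compact family.

Let $1\le k\le4n-1$. For small $\rho>0$, choose a member of the family with
\[
w_j=-\delta(-1)^{k-j}\rho^{(k-j)^2}\qquad(1\le j<k),
\]
and with $w_k=-\delta\eta/2$ if $k\in\C$. If $k\notin\C$, then $w_k$ is negative and bounded away from $0$ anyway. Along a sequence $\rho\to0$, these systems converge to one with a weak-focus of order $k$. Its cyclicity is at most $k$. It is at least $k$ by Lemma~\ref{lem:newton}, applied with $\rho$ as the small parameter, $k_i=i$, $A=0$ and $B=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foci}(b)]
Take the half-planes of \eqref{eq:dead}, and use all the $m=n-1$ strips for $\Theta$, in Case II with $\kappa=1$. Then $W=\Theta$, so $\Delta_k=-2\Theta_k$ for odd $k$ and $\Delta_k=0$ for even $k$. Also $\Theta_1=0$. By \eqref{eq:theta}, $\delta^{-1}(\Theta_3,\Theta_5,\dots,\Theta_{8m-3})$ tends to $\Phi$ as $\delta\to0$. By Proposition~\ref{prop:degree}, for small $\delta$ it has a zero close to the zero set of $\Phi$. There $\Theta_{8m-1}\neq0$, since $M_{8m-3}<0$ by Lemma~\ref{lem:signs}. The order is $8m-1=8n-9$.
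\end{proof}

\section{Limit cycles bifurcating from centers}\label{se:6}

When $\gamma_L=-\gamma_R$ is small, the even coefficients in \eqref{eq:delta} carry an extra small factor. This factor provides one limit cycle more than in the previous section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Proposition~\ref{prop:control}(b). By \eqref{eq:delta},
\[
\Delta_k=-(2+o(1))\,w_k\ \text{ for odd }k,\qquad \Delta_k=-(k\pi+o(1))\,\gamma_Lw_k\ \text{ for even }k\ge2 .
\]
Thus $|\Delta_N|\asymp\eps^{12}$ and $|\Delta_\ell|\asymp\eps^{15}$, and the sign of $\Delta_\ell$ is at our disposal through that of $\gamma_L$. Let $B=3/(N-\ell)^2$. For $k\in\C$ prescribe
\[
\frac{w_k}{\delta}=\pm\eps^{B(N-k)^2}\ \text{ if $k$ is odd},\qquad \frac{w_k}{\delta}=\pm\eps^{B(N-k)^2-3}\ \text{ if $k$ is even}.
\]
These values tend to $0$, because the odd elements of $\C$ are less than $N$ and the even ones are less than $\ell$. So they are attained for small $\eps$. Then
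\[
|\Delta_k|\asymp\eps^{12+B(N-k)^2}\qquad\text{for }k\in\C\cup\{\ell,N\},
\]
and we choose the signs so that these coefficients alternate. The set $\C\cup\{\ell,N\}$ has $4n$ elements. Any other $k\ge1$ is either even and larger than $\ell$, in which case $\Delta_k=O(\Delta_\ell)$, or odd and larger than $N$, in which case $\Delta_k=O(\Delta_N)$.

Along a sequence $\eps\to0$ the systems converge. By Lemma~\ref{lem:block} and the definition of $\Theta$, the limit coincides with \eqref{eq:dead} in the half-planes and has $g=0$ in all the strips. By Lemma~\ref{lem:newton}, $4n$ hyperbolic limit cycles bifurcate from its infinity. This property is invariant under scaling and passes to limits in $\M_n$. Scaling the limit system by $r\to0^+$ we obtain \eqref{eq:dead}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We work in the ring of analytic germs in the parameters at the given center. Up to units, $\Delta_0=\gamma_L+\gamma_R$ and $\Delta_1=y_L-y_R$. Where both vanish, put $\gamma=\gamma_L$. Then $W=K_{p_R,q_R}\circ K_{p_L,q_L}^{-1}$, with $p_L=-2\gamma x_L$, $p_R=2\gamma x_R$ and $q_\Lambda=(1+\gamma^2)x_\Lambda^2$. By \eqref{eq:K} and \eqref{eq:delta} we have there, up to units,
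\[
\Delta_2=\gamma(x_L+x_R)(x_L-x_R),\qquad \Delta_3=\gamma(x_L+x_R)(x_L^2-x_Lx_R+x_R^2).
\]
On the same set, $\Delta_k$ is a form of degree $k$ in $(x_L,x_R)$ with coefficients analytic in $\gamma$. It vanishes for $\gamma=0$, where $W$ is odd, and for $x_L=-x_R$, where $W$ is the identity. So it is $\gamma(x_L+x_R)$ times a form of degree $k-1$.

The ideal generated by $x_L-x_R$ and $x_L^2-x_Lx_R+x_R^2$ contains all the forms of degree at least two. Hence $\Delta_0,\dots,\Delta_3$ generate the ideal of all the $\Delta_k$. If $x_L\ne x_R$ at the center, $\Delta_0,\Delta_1,\Delta_2$ already generate it. When $\Delta_0,\dots,\Delta_r$ generate this ideal, Bautin's division argument \cite[Chapter 4]{Ro} gives $\Delta=\sum_{k\le r}\Delta_ku^k(1+O(u))$, and at most $r$ isolated zeros bifurcate from $u=0$. This proves the upper bounds.

By the formulas above, the centers are given by $\Delta_0=\Delta_1=\gamma(x_L+x_R)=0$. Each of them is a limit of weak-foci of order two, those with $\gamma(x_L^2-x_R^2)\ne0$. Each center with $x_L=x_R$ is a limit of weak-foci of order three, those with $\gamma\neq0$ and $x_L=x_R\ne0$. These weak-foci have cyclicity $2$ and $3$, respectively \cite[Theorem 8]{FPTT}, and lower bounds for the cyclicity pass to the limit.
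\end{proof}

\section{An example with three zones}\label{se:7}

With $P_\pm=(-3\pm\sqrt{33})/6$ and $b_\pm=(3\pm\sqrt{33})/2$, consider system \eqref{eq:lienard} with
\begin{equation}\label{eq:example}
\big(F(x),g(x)\big)=
\begin{cases}
(P_-x,\,-b_-x), & x<-1,\\
(P_+x,\,-b_+x), & -1<x<1,\\
(-P_-(x-2),\,-b_-(x-2)), & x>1 .
\end{cases}
\end{equation}
It has a virtual focus on the left, a saddle in the strip and a real focus on the right.

\begin{proof}[Proof of Theorem~\ref{thm:foci}(c)]
Up to the normalization $D=1$ in the half-planes, \eqref{eq:example} is the system associated by \eqref{eq:W} with the point \eqref{eq:base}, $Z=Z^i$ and $\beta=0$. It has $\gamma_L=-\gamma_R\neq0$, and by \eqref{eq:claim} its infinity is a weak-focus of order $9$.

At this system, $dw_1,\dots,dw_7$ are obtained from $d\beta,dE_2,\dots,dE_7$ by an invertible triangular transformation. So we can prescribe small values of $\Delta_1,\dots,\Delta_7$, keeping $\Delta_0=0$, and with $\Delta_8=O(|\Delta_1|+\dots+|\Delta_7|)$. Lemma~\ref{lem:newton}, with the indices $1,\dots,7,9$, gives eight limit cycles.

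For the upper bound, use the nine parameters in the proof of Proposition~\ref{prop:rank}. The differentials of $\Delta_0,\dots,\Delta_7$ are independent, so their common zero set is locally a smooth curve. This curve must be the orbit of the scaling, on which $\Delta_8=0$. Therefore $\Delta_8=O(|\Delta_0|+\dots+|\Delta_7|)$ for all nearby systems. Suppose that some of them had nine positive zeros $u_1,\dots,u_9$ with sum $\Sigma\to0$. By the Weierstrass Preparation Theorem, $\Delta$ would be $\prod(u-u_i)$ times a unit. Then $|\Delta_8|\asymp\Sigma$, while $\Delta_0,\dots,\Delta_7$ are $O(\Sigma^2)$, a contradiction.
\end{proof}

\end{document}
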